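\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\VV}{\mathbf V}
\newcommand{\ee}{\mathbf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\aeye}{a_{\mathsf{eye}}}
\newcommand{\Uap}{U^{\mathsf{ap}}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

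\title{Vorticity blowup at the optimal rate in 2D compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every adiabatic exponent $\gamma>1$ we construct a solution of the 2D isentropic Euler equations, with smooth, localized and non-vacuous data, whose vorticity blows up at the first singular time. The rate is $(T-t)^{-\mu+o(1)}$, with an explicit $\mu=\mu(\gamma)$ that exceeds the exponent of every previously known example. For $1<\gamma<2+\sqrt2$ we prove that no smooth axisymmetric flow has a larger exponent at its center.
\end{abstract}

\maketitle

\section{Introduction}

We study the isentropic Euler equations in the plane,
\begin{equation}\label{eq:euler}
\pa_t(\rho\uu)+\dv(\rho\uu\otimes\uu)+\nabla p=0,\qquad
\pa_t\rho+\dv(\rho\uu)=0,\qquad p=\tfrac1\gamma\rho^\gamma,
\end{equation}
with velocity $\uu$, density $\rho>0$ and adiabatic exponent $\gamma>1$. Smooth data launch a unique smooth solution on a maximal interval $[0,T)$. We ask whether, and how fast, the vorticity $\omega=\nabla\times\uu$ can blow up at time $T$.

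The ratio $\omega/\rho$ is constant along particle paths, so $\omega$ can only blow up in an implosion. Chen, Cialdea, Shkoller and Vicol~\cite{CCSV} proved that this happens, by adding swirl to the $C^\infty$ self-similar implosions of Merle, Rapha\"el, Rodnianski and Szeftel~\cite{MRRS1}. Their theorem inherits two restrictions from these profiles. First, it excludes $\gamma=2$, the case of shallow water and of the planar monatomic gas, as well as a countable, possibly empty, set of exponents that is not explicitly known. Second, its rates are $(T-t)^{-2(r-1)/((\gamma-1)r)}$, where $r$ runs through a discrete sequence strictly below a limiting speed $r_{\mathsf{eye}}$.

In this paper we treat every $\gamma>1$ and reach the limiting speed. We also prove upper bounds that hold for all smooth axisymmetric flows.

\subsection{The axisymmetric setting}
Let
\[
\al=\tfrac{\gamma-1}2,\qquad \ell=\tfrac1\al,\qquad \sigma=\tfrac1\al\rho^\al,\qquad R=|x|.
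\]
A flow is \emph{axisymmetric} if $\uu=u(R,t)\ee_R+b(R,t)\ee_\theta$ and $\sigma=\sigma(R,t)$. Then $\omega=R^{-1}\pa_R(Rb)$, and \eqref{eq:euler} becomes
\begin{equation}\label{eq:axi}
\begin{aligned}
\pa_tu+u\pa_Ru+\al\sigma\pa_R\sigma&=b^2/R,\\
\pa_tb+u\pa_Rb+ub/R&=0,\\
\pa_t\sigma+u\pa_R\sigma+\al\sigma(\pa_Ru+u/R)&=0.
\end{aligned}
\end{equation}
We call data \emph{admissible} if they are axisymmetric, $\sigma_0>0$, and $\uu_0$ and $\sigma_0-\sigma_\infty$ lie in $C_c^\infty(\R^2)$ for a constant $\sigma_\infty>0$.

\subsection{The main results}
Define
\begin{equation}\label{eq:exponents}
a_+=\frac{\al}{(1+\sqrt\al)^2},\qquad
a_*=\frac{(2-\sqrt2)\,\al}{1+\sqrt2\,\al},\qquad
\aeye=\begin{cases}a_+,&\gamma\le2,\\ a_*,&\gamma\ge2.\end{cases}
\end{equation}
One has $a_*\le a_+$, with equality at $\gamma=2$. The limiting speed of \cite{MRRS1} is $r_{\mathsf{eye}}=1+\aeye$, and the corresponding vorticity exponent is
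\[
\mu(\gamma)=\frac{\aeye}{\al(1+\aeye)}=
\begin{cases}\big(\gamma+\sqrt{2(\gamma-1)}\big)^{-1},&1<\gamma\le2,\\[2pt] (2-\sqrt2)/\gamma,&\gamma\ge2.\end{cases}
\]

\begin{theorem}[\bf Blowup for every $\gamma$, at the limiting speed]\label{thm:blowup}
Let $\gamma>1$. There are $T>0$ and admissible data whose solution is $C^\infty$, with $\rho>0$, on $(\R^2\times[0,T])\setminus\{(0,T)\}$. It satisfies $\omega=\rho$ near $(0,T)$, and
\begin{align}
\omega(0,t)&=(T-t)^{-\mu(\gamma)+o(1)},\quad \|\omega(\cdot,t)\|_{L^\infty}=(T-t)^{-\mu(\gamma)+o(1)}&&\text{as }t\nearrow T,\label{eq:rate}\\
\omega(x,T)&=|x|^{-\aeye/\al+o(1)}&&\text{as }x\to0.\label{eq:final}
\end{align}
\end{theorem}

\begin{theorem}[\bf Upper bounds]\label{thm:upper}
Let $\gamma>1$ and $T<\infty$, and consider any smooth solution on $\R^2\times[0,T)$ with admissible data. Put $\bar\mu=\mu(\gamma)$ if $\gamma<2+\sqrt2$, and $\bar\mu=2/(3\gamma+1)$ otherwise. There is a constant $C$, depending on the solution, such that
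\begin{align}
\int_{t_1}^{t_2}|\omega(0,t)|^{\gamma-1}\,dt&\le C(t_2-t_1)^{1-(\gamma-1)\bar\mu}&&\text{for }0\le t_1<t_2<T,\label{eq:upper:t}\\
\int_{|x|<R}|\omega(x,t)|\,dx&\le CR^{2-a_+/\al}&&\text{for }0<R\le1,\ 0\le t<T.\label{eq:upper:x}
\end{align}
In particular, $\liminf_{t\nearrow T}(T-t)^{\bar\mu}|\omega(0,t)|<\infty$.
\end{theorem}

\begin{remark}[\bf Optimality]
The two theorems identify $\mu(\gamma)$ as the largest exponent of axisymmetric vorticity blowup at the center, for $1<\gamma<2+\sqrt2$. For shallow water it is $1-1/\sqrt2$. For $1<\gamma\le2$ the spatial exponents in \eqref{eq:final} and \eqref{eq:upper:x} also agree. Theorem~\ref{thm:upper} assumes neither self-similarity nor a bound on the gradients.
\end{remark}

\begin{remark}[\bf What is not proved]
For $\gamma\ge2+\sqrt2$ we only place the optimal exponent between $(2-\sqrt2)/\gamma$ and $2/(3\gamma+1)$. These numbers differ by less than $14\%$. We do not know whether the $o(1)$ in \eqref{eq:rate} can be removed. Unlike those of \cite{CCSV}, our solutions do not converge to one fixed profile, and we make no claim about their stability under perturbation of the data.
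\end{remark}

\subsection{Related results on singularity formation}
\subsubsection{Shocks}
At the shock singularities constructed in \cite{LS,BSV}, the density and the vorticity stay bounded.

\subsubsection{Implosions}
Implosions from $C^\infty$ data were first obtained in \cite{MRRS1,MRRS2}. In three dimensions, smooth profiles exist for all $\gamma>1$~\cite{BCG}; see \cite{SWWZ} for the monatomic case and \cite{CGSS} for non-radial perturbations. Non-isentropic implosions are constructed in \cite{CSV,LZ}. Self-similar isentropic implosions of finite regularity are much more plentiful; see \cite{JT} and \cite[Section~3]{MRRS1}. Cicortas, Rodnianski and Sandine~\cite{CRS} proved that the known regular self-similar isentropic implosions are unstable to shock formation.

\subsubsection{Vorticity blowup}
Chen~\cite{Chen} lifted the result of \cite{CCSV} to $\R^d$, $d\ge3$, with the same restrictions on $\gamma$ and the same rates. These two papers are the closest to Theorem~\ref{thm:blowup}.

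\subsubsection{A priori bounds}
The exponent $a_+$ appears in the invariant region found by Huang, Li and Yuan~\cite[Theorem~1.1]{HLY} for radial flow outside a ball. The first estimate in Lemma~\ref{lem:morrey} is a version of their bound. We are not aware of an earlier upper bound on the rate in time for general smooth flows.

\section{Main ideas of the proof and comparison with previous results}

\subsection{Reversed time and self-similar coordinates}
The system \eqref{eq:axi} is invariant under $t\mapsto\tau=T-t$, $u\mapsto v=-u$. To prove Theorem~\ref{thm:blowup} we therefore construct an expanding solution $(v,b,\sigma)$ for $0\le\tau\le T$ that is singular only at $(x,\tau)=(0,0)$.

The mass function
\begin{equation}\label{eq:mass}
M=\int_0^R\rho\,R'\,dR'
\end{equation}
is transported by the flow. Hence $b=M/R$ solves the second equation of \eqref{eq:axi}, and it gives $\omega=\rho$. We make this choice. Since $M/R^2=\int_0^1\rho(hx)\,h\,dh$, the field $b\,\ee_\theta$ is as smooth as $\rho$.

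Given a smooth function $a\colon(-\infty,0]\to(0,\aeye)$, define
\begin{equation}\label{eq:ss}
\begin{gathered}
\Lambda(s)=\exp\int_s^0a,\qquad \tau(s)=\int_{-\infty}^s\frac{e^{s'}}{\Lambda(s')}\,ds',\qquad y=e^{-s}x,\qquad\xi=|y|,\\
(v\,\ee_R,\sigma)(x,\tau(s))=\Lambda(s)\,U(y,s),\qquad U=(\VV,\Sigma),\qquad \VV=V\ee_R.
\end{gathered}
\end{equation}
For constant $a$ these are the usual coordinates, with speed $r=1+a$. The equations become
\begin{equation}\label{eq:U}
\pa_sU=\cE_{a(s)}(U)+\varepsilon(s)^2\cF(U),\qquad \cE_a(U)=aU+y\cdot\nabla U-\cB(U,U),
\end{equation}
where
\begin{gather*}
\cB(U_1,U)=\big(\VV_1\cdot\nabla\VV+\al\Sigma_1\nabla\Sigma,\ \VV_1\cdot\nabla\Sigma+\al\Sigma_1\dv\VV\big),\\
\cF(U)=(\mm^2y,0),\qquad \mm(y)=\int_0^1(\al\Sigma(hy))^\ell\,h\,dh,\qquad \varepsilon=e^s\Lambda^{\ell-1}.
\end{gather*}
We have $\varepsilon'/\varepsilon=1+a-\ell a$ and $\ell\aeye<1$. So the centrifugal force is small near the singularity:
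\begin{equation}\label{eq:eps}
\varepsilon(s)\le e^{(1-\ell\aeye)s}.
\end{equation}

\subsection{Profiles of finite regularity}
For a profile $\bar U=(\bar V\ee_R,\bar\Sigma)$ put
\[
\bar\lambda_\pm=\bar V\pm\al\bar\Sigma-\xi,\qquad \bar w=\bar\Sigma+\bar V,\qquad
\bar d=-a+\tfrac{1+\al}2\bar w'+\tfrac{\al}{2\xi}\bar w .
\]

\begin{proposition}[\bf The profiles]\label{prop:profile}
Let $\gamma>1$. There is a continuous function $\kappa\colon(0,\aeye)\to(1,\infty)$, with $\kappa(a)\to\infty$ as $a\to\aeye$, with the following property. Whenever $\kappa(a)>4$, the equation $\cE_a(\bar U_a)=0$ has a radial solution on $\R^2$ with $\bar\Sigma>0$, such that:
\begin{itemize}
\item[(i)] $\bar U_a$ is smooth off the circle $\xi=1$. If $\kappa>m+2$ on an interval $J$, then $a\mapsto\bar U_a$ is continuous from $J$ to $C^m(\bar B_5)$.
\item[(ii)] $\bar\lambda_-<0$ for all $\xi$, while $\bar\lambda_+>0$ for $\xi<1$ and $\bar\lambda_+<0$ for $\xi>1$.
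\item[(iii)] $\bar V'>0$ and $\bar V/\xi>0$ on $[0,1]$, and $(\ell+2)a<2$.
\item[(iv)] $c_1:=-\bar\lambda_+'(1)>0$ and $\bar d(1)=\kappa c_1$.
\item[(v)] $\xi^a(\bar V,\bar\Sigma)$ extends to a smooth function of $\vartheta=(2/\xi)^{1+a}\in[0,1]$, jointly continuous in $(a,\vartheta)$, with positive second component.
\end{itemize}
\end{proposition}

These profiles belong to the phase portrait of \cite{MRRS1}. We need the case $\gamma=2$ and the dependence on $a$, so we give a full proof in Appendix~\ref{app}.

\subsection{Three observations}
First, inside the sonic circle $\xi=1$ the reversed flow expands in every direction, by (iii). The relative energy of a perturbation therefore decays. This stability extends to $H^k$ for $k$ below the threshold $\kappa(a)$, and there are no unstable modes.

Second, stability lets us change $a$ in small steps. We let $a(s)\to\aeye$ slowly as $s\to-\infty$. Then $\kappa(a(s))\to\infty$, so for each $k$ the solution is in $H^k$ at all sufficiently early times. Regularity persists forward in $s$. Hence the solution is $C^\infty$, although the profiles that it follows need not be.

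Third, the upper bounds come from integrating along sound waves that reach the axis. Bernoulli's law turns a spatial bound on a Riemann invariant into a bound in time on the axis. For $\gamma>2$ the sharp spatial bound needs a maximum principle in which the mass $M$ plays the role of time.

\subsection{Comparison with earlier stability arguments}
The proofs in \cite{MRRS2,BCG,CCSV,Chen} run toward the singularity. They work above the threshold $\kappa$, and so require a $C^\infty$ or very regular profile and the removal of finitely many unstable modes. The regularity of the profile is the source of the restrictions on $\gamma$ and $r$. We run away from the singularity and work below the threshold, where the instability of \cite{CRS} turns into damping.

Several tools are borrowed. The relative energy is that of Dafermos~\cite{Da}. The monotone weight outside the sonic circle is adapted from \cite{CCSV}. Combining a commuting operator with a transversal derivative at the sonic circle follows the red-shift method of Dafermos and Rodnianski~\cite{DR}.

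\subsection{Notation and standard facts}
$B_\varrho$ is the disc of radius $\varrho$ about the origin. A pair $U=(V\ee_R,\Sigma)$ is \emph{radial} if $V$ and $\Sigma$ depend only on $\xi$. We use the classical theory of symmetric hyperbolic systems~\cite{Ka,Ma}: local well-posedness in $H^k(\R^2)$ for $k\ge3$, finite speed of propagation, and continuation with persistence of regularity as long as the $C^1$ norm stays bounded. We also use its counterpart for diagonal systems in one space variable, on domains of determinacy~\cite{LY}.

\section{Linear stability}\label{sec:lin}

Let $\cX^k$ be the space of radial $U\in H^k(\R^2)$ supported in $\bar B_4$. The linearization of $\cE_a$ at $\bar U=\bar U_a$ is
\[
\cL U=aU+y\cdot\nabla U-\cB(\bar U,U)-\cB(U,\bar U).
\]

\begin{theorem}\label{thm:lin}
Let $k\ge3$, and let $J$ be a compact interval on which $\kappa>k+4$. For each $a\in J$ there is an inner product $\la\cdot,\cdot\ra_k$ on $\cX^k$, whose norm $\|\cdot\|_k$ is equivalent to the $H^k$ norm, such that
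\begin{align}
\la\cL U,U\ra_k&\le-\lambda\|U\|_k^2,\label{eq:coer}\\
|\la\cB(U_1,U),U\ra_k|&\le C\|U_1\|_{H^k(B_5)}\|U\|_k^2\label{eq:quasi}
\end{align}
for all $U\in\cX^{k+1}$ and all radial $U_1\in H^k(B_5)$. The constants $\lambda>0$ and $C$, and those of the norm equivalence, depend only on $\gamma$, $k$ and $J$.
\end{theorem}

By Proposition~\ref{prop:profile}(i), the profiles with $a\in J$ form a compact set in $C^{k+2}(\bar B_5)$. All choices below can therefore be made uniformly in $a\in J$.

\subsection{The weighted $L^2$ estimate}
Let $\bar\rho=\bar\Sigma^\ell$ and $e=\frac12\bar\rho|U|^2$. The profile equation gives $\dv(\bar\rho(\bar\VV-y))=(\ell a-2)\bar\rho$. Using also $\al\nabla(\bar\rho\bar\Sigma)=(1+\al)\bar\rho\nabla\bar\Sigma$, we find
\[
\bar\rho\,U\cdot\cL U=-\dv\big[(\bar\VV-y)e+\al\bar\rho\bar\Sigma\Sigma\VV\big]-(2-\ell a-2a)e-\bar\rho\big(\bar V'V^2+\al\Sigma^2\dv\bar\VV\big).
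\]
The radial component of the bracket is at most $\bar\lambda_+e$. By (iii), there is $\eta_0>0$ such that the last two terms add up to at most $-(2-\ell a-2a)e$ for $\xi\le1+\eta_0$. They are at most $Ce$ on $B_4$.

Choose a smooth nondecreasing weight $\varphi(\xi)$ with $\varphi=1$ on $[0,1]$ and $\varphi'\ge K\varphi$ on $[1+\eta_0,4]$. Set $\la U,U_1\ra_0=\int\varphi\bar\rho\,U\cdot U_1\,dy$. After integration by parts, the divergence term contributes at most $\int\varphi'\bar\lambda_+e$. By (ii), $\varphi'\bar\lambda_+\le0$ everywhere, and $\bar\lambda_+\le-c<0$ on $[1+\eta_0,4]$. For large $K$ we obtain $\lambda_0>0$ with
\begin{equation}\label{eq:L2}
\la\cL U,U\ra_0\le-\lambda_0\|U\|_0^2\qquad\text{for }U\in\cX^1.
\end{equation}
We apply this also to $\cL^kU$. With $N(U)^2=\|U\|_0^2+\|\cL^kU\|_0^2$, we get
\begin{equation}\label{eq:N}
\la\cL U,U\ra_0+\la\cL^k\cL U,\cL^kU\ra_0\le-\lambda_0N(U)^2\qquad\text{for }U\in\cX^{k+1}.
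\end{equation}

\subsection{Ellipticity off the sonic circle}
For $\xi>0$ write $w=\Sigma+V$ and $z=\Sigma-V$. In these variables
\begin{equation}\label{eq:diag}
(\cL U)_w=-\bar\lambda_+w'-\bar d\,w+\bar e_1z,\qquad (\cL U)_z=-\bar\lambda_-z'+\bar e_2w+\bar e_3z,
\end{equation}
with coefficients $\bar e_i\in C^{k+1}$. We claim that, for each $\eta>0$,
\begin{equation}\label{eq:ell}
\|U\|_{H^k(|\xi-1|>\eta)}+\|z\|_{H^k(1/2<\xi<3/2)}\le C_\eta\big(N(U)+\|U\|_{H^{k-1}}\big).
\end{equation}
Away from the origin, the principal part of $\cL^k$ is $\operatorname{diag}((-\bar\lambda_+)^k,(-\bar\lambda_-)^k)\pa_\xi^k$. So (ii) gives the claim outside any small disc $B_{\varrho/2}$.

Near the origin, let $\mathcal J(\VV,\Sigma)=(\nabla\Sigma,\dv\VV)$. On $B_\varrho$, the principal part of $\cL^k$ is $(-\al\bar\Sigma(0)\mathcal J)^k$, up to coefficients of size $O(\varrho)$. Let $\chi_0$ be a radial cutoff supported in $B_\varrho$ and equal to $1$ on $B_{\varrho/2}$. Since $\chi_0\VV$ is curl free, Plancherel's theorem gives $\|\mathcal J^k(\chi_0U)\|_{L^2}=\|\nabla^k(\chi_0U)\|_{L^2}$. For small $\varrho$ the $O(\varrho)$ error is absorbed, and the commutator with $\chi_0$ has order $k-1$. This proves \eqref{eq:ell}.

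\subsection{Damping at the sonic circle}
By (iv), the function $\bar d+(k-\frac12)\bar\lambda_+'$ equals $(\kappa-k+\frac12)c_1>4c_1$ at $\xi=1$. Fix $\eta<\frac14$ such that it is at least $2c_1$ for $|\xi-1|\le2\eta$. Let $\zeta$ be a cutoff supported in this interval and equal to $1$ for $|\xi-1|\le\eta$. Put $Z(U)=\|\zeta\pa_\xi^kw\|_{L^2(d\xi)}$. By \eqref{eq:ell} and interpolation,
\begin{equation}\label{eq:equiv}
\|U\|_{H^k}\asymp N(U)+Z(U),\qquad \|U\|_{H^{k-1}}\le\delta Z(U)+C_\delta N(U)\quad\text{for every }\delta>0.
\end{equation}

Differentiate the first identity in \eqref{eq:diag} $k$ times and integrate by parts:
\begin{align*}
\int\zeta^2\,\pa_\xi^k(\cL U)_w\,\pa_\xi^kw\,d\xi
\le{}&-\int\zeta^2\big(\bar d+(k-\tfrac12)\bar\lambda_+'\big)(\pa_\xi^kw)^2d\xi+\int\zeta\zeta'\bar\lambda_+(\pa_\xi^kw)^2d\xi\\
&+CZ(U)\big(\|z\|_{H^k(1/2<\xi<3/2)}+\|U\|_{H^{k-1}}\big).
\end{align*}
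The function $\zeta'$ vanishes for $|\xi-1|\le\eta$. So \eqref{eq:ell} and \eqref{eq:equiv} bound the right side by $-c_1Z(U)^2+CN(U)^2$. Define
\[
\|U\|_k^2=N(U)^2+\epsilon_0Z(U)^2 .
\]
For small $\epsilon_0>0$, the last bound and \eqref{eq:N} give \eqref{eq:coer}.

\subsection{The quasilinear term}
The principal symbols of $\cL$ and of $\cB(U_1,\cdot)$ are scalar combinations of the identity matrix and the symbol of $\mathcal J$. Hence they commute, and the commutator of $\cL^k$ with $\cB(U_1,\cdot)$ has order $k$. Applied to $U$, it is a sum of bounded coefficients times products $\nabla^iU_1\nabla^jU$, with $i,j\le k$ and $i+j\le k+1$. As $k\ge3$, Sobolev embedding gives
\[
\|\cL^k\cB(U_1,U)-\cB(U_1,\cL^kU)\|_{L^2}\le C\|U_1\|_{H^k(B_5)}\|U\|_{H^k}.
\]
The operator $\cB(U_1,\cdot)$ has symmetric coefficient matrices. Integration by parts gives $|\la\cB(U_1,G),G\ra_0|\le C\|U_1\|_{C^1(B_5)}\|G\|_0^2$, which we use for $G=U$ and $G=\cL^kU$. Finally,
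\[
\cB(U_1,U)_w=(V_1+\al\Sigma_1)w'+\al\Sigma_1V/\xi .
\]
So the term coming from $Z$ is bounded by the scalar version of the same argument. This proves \eqref{eq:quasi} and Theorem~\ref{thm:lin}.\qed

\section{Nonlinear stability and the proof of Theorem~\ref{thm:blowup}}

\subsection{A solution with a drifting exponent}
Fix $\underline a_3<\underline a_4<\cdots$ converging to $\aeye$, such that $\kappa>k+4$ on $[\underline a_k,\aeye)$. Let $J_k=[\underline a_k,\underline a_{k+1}]$. We will subdivide each $J_k$ into finitely many intervals. This gives points $\underline a_3=a_0<a_1<\cdots$ converging to $\aeye$, and we define $k(j)$ by $[a_j,a_{j+1}]\subset J_{k(j)}$. We will also choose times $0>s_0>s_1>\cdots$ such that the intervals $I_j=[s_{j+1},s_j]$ have length at least $1$.

Fix a smooth function $0\le\psi\le1$, equal to $1$ near $(-\infty,0]$ and to $0$ near $[1,\infty)$. Write $\bar U_j=\bar U_{a_j}$. For $s\in I_j$ set
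\[
(a,\Uap)(s)=(a_j,\bar U_j)+\psi(s-s_{j+1})\,(a_{j+1}-a_j,\ \bar U_{j+1}-\bar U_j),
\]
and let $a=a_0$ on $[s_0,0]$.

\begin{proposition}\label{prop:interior}
Let $\eta_k>0$ and $N_k\ge1$, for $k\ge3$, be arbitrary. The points $a_j$ and $s_j$ can be chosen with $\min(|s_j|,|I_j|)\ge N_{k(j)}$ so that \eqref{eq:U} has a radial $C^\infty$ solution on $B_3\times(-\infty,s_0]$, with $\Sigma>0$ and
\begin{equation}\label{eq:close}
(a_{j+1}-a_j)+\varepsilon(s)+\|U(s)-\bar U_j\|_{L^\infty(B_3)}+\|\pa_sU(s)\|_{L^\infty(B_3)}\le\eta_{k(j)}\qquad\text{for }s\in I_j.
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty(B_4)$ be radial and equal to $1$ on $B_3$, and let $\cR=\cE_a(\Uap)-\pa_s\Uap$. We solve
\begin{equation}\label{eq:pert}
\pa_s\tilde U=\cE_a(\Uap+\tilde U)-\cE_a(\Uap)+\chi\cR+\chi\varepsilon^2\cF(\Uap+\tilde U).
\end{equation}
Then $U=\Uap+\tilde U$ satisfies
\begin{equation}\label{eq:forced}
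\pa_sU=\cE_a(U)-(1-\chi)\cR+\chi\varepsilon^2\cF(U),
\end{equation}
which is \eqref{eq:U} on $B_3$.

\smallskip\noindent\emph{Step 1: Local theory.}
Equation \eqref{eq:pert} is a symmetric hyperbolic system for $\tilde U$, whose coefficients we may cut off outside $B_5$. The averaging operator $f\mapsto\int_0^1f(h\,\cdot)h\,dh$ is bounded on every $H^m(B_4)$. So, while $\Sigma$ is bounded above and below,
\[
\|\chi\cF(U)\|_{H^m}\le C_m(1+\|\Sigma\|_{H^m(B_4)}),
\]
and $\chi\cF$ is locally Lipschitz. The usual local theory thus applies. By (ii), all characteristics cross $\xi=4$ inward when $\tilde U$ is small. The sources vanish for $\xi\ge4$. The $L^2$ estimate on $\{\xi>4\}$ then shows that $\tilde U$ stays supported in $\bar B_4$.

The source $(1-\chi)\cR$ in \eqref{eq:forced} is $C^\infty$, since the profiles are smooth for $\xi\ge3$. Also $U=\Uap$ is smooth for $\xi\ge4$. Hence any $H^m(B_5)$ regularity of $U$ persists forward in $s$, as long as $U$ is bounded in $C^1$ and $\Sigma$ is bounded below.

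\smallskip\noindent\emph{Step 2: One interval.}
Let $k=k(j)$ and
\[
d_j=(a_{j+1}-a_j)+\|\bar U_{j+1}-\bar U_j\|_{C^{k+1}(\bar B_5)}+e^{(1-\ell\aeye)s_j}.
\]
On $I_j$ we have $\|\cR\|_{H^k(B_5)}+\varepsilon\le Cd_j$, by \eqref{eq:eps}. Let $\cL$ be the linearization at $\bar U_j$, and let $G=\Uap-\bar U_j$. Then \eqref{eq:pert} reads
\[
\pa_s\tilde U=\cL\tilde U+(a-a_j)\tilde U-\cB(G+\tilde U,\tilde U)-\cB(\tilde U,G)+\chi\cR+\chi\varepsilon^2\cF(U).
\]
For a small solution in $\cX^{k+1}$, Theorem~\ref{thm:lin} gives
\[
\tfrac12\tfrac d{ds}\|\tilde U\|_k^2\le\big(-\lambda+Cd_j+C\|\tilde U\|_k\big)\|\tilde U\|_k^2+Cd_j\|\tilde U\|_k .
\]
Hence there are $\delta_k,\lambda_k>0$ and $C_k\ge1$, depending only on $\gamma$, $k$ and $J_k$, with the following property. If $\tilde U(s_{j+1})\in\cX^{k+1}$ and $\|\tilde U(s_{j+1})\|_{H^k}+d_j\le\delta_k$, then the solution exists on $I_j$ and
\begin{equation}\label{eq:stage}
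\|\tilde U(s)\|_{H^k}\le C_k\big(e^{-\lambda_k(s-s_{j+1})}\|\tilde U(s_{j+1})\|_{H^k}+d_j\big).
\end{equation}

\smallskip\noindent\emph{Step 3: Choice of parameters.}
Choose a nonincreasing sequence $0<h_k\le\delta_k/2$. By Proposition~\ref{prop:profile}(i), we can subdivide each $J_k$ so finely, and then take the $s_j$ successively so negative, that
\[
C_kd_j\le\tfrac12h_k,\qquad C_ke^{-\lambda_k|I_j|}\le\tfrac12,\qquad \min(|s_j|,|I_j|)\ge N_k,\qquad\text{where }k=k(j).
\]
If $\|\tilde U(s_{j+1})\|_{H^k}\le h_k$, then \eqref{eq:stage} gives
\begin{equation}\label{eq:unif}
\sup_{I_j}\|\tilde U\|_{H^k}\le2C_kh_k,\qquad \|\tilde U(s_j)\|_{H^k}\le h_k .
\end{equation}
Since $k(j-1)\le k(j)$, the second bound is the hypothesis needed on $I_{j-1}$. The qualitative $\cX^{k(j-1)+1}$ regularity holds by Step 1 and (i). Therefore the solution $\tilde U^{(n)}$ with $\tilde U^{(n)}(s_{n+1})=0$ exists on $[s_{n+1},s_0]$, and it satisfies \eqref{eq:unif} for all $j\le n$.

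\smallskip\noindent\emph{Step 4: The limit.}
On each $I_j$, the functions $\tilde U^{(n)}$ are bounded in $H^{k(j)}$ and uniformly Lipschitz with values in $H^{k(j)-1}$. A subsequence converges in $C(I_j;C^1)$ for every $j$. Its limit solves \eqref{eq:pert} on $(-\infty,s_0]$ and satisfies \eqref{eq:unif}.

For every $m$, we have $U(s)\in H^m(B_5)$ for all sufficiently negative $s$, because $k(j)\to\infty$. By Step 1 this holds for all $s\le s_0$. So $U$ is smooth in $y$, and then in $s$ by the equation. Finally, \eqref{eq:unif} and \eqref{eq:U} bound the left side of \eqref{eq:close} by $C_k'h_k$, where $C_k'$ depends only on $\gamma$, $k$ and $J_k$. We take $h_k\le\eta_k/C_k'$.
\end{proof}

\subsection{Extension to the singular time}
In physical variables, Proposition~\ref{prop:interior} gives a smooth solution of \eqref{eq:axi} in the region $R<3e^s$. We extend it from the supersonic curve $R=2e^s$ down to $\tau=0$.

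Let $\tilde r(s)=\tau'(s)/\tau(s)$ and $r_j=1+a_j$. From \eqref{eq:ss},
\[
\frac1{\tilde r(s)}=\int_0^\infty\exp\Big(-\int_{s-h}^s(1+a)\Big)dh,\qquad \tilde r'=\tilde r(1+a-\tilde r).
\]
Consequently
\begin{equation}\label{eq:rtilde}
|\tilde r-r_j|+|\tilde r'|\le C\big(a_{j+2}-a_j+e^{-|I_{j+1}|}\big)\qquad\text{on }I_j.
\end{equation}
Introduce
\[
X=\log\frac R2,\qquad\vartheta=\frac\tau{\tau(X)},\qquad (v,\sigma,b)=\frac R{\tau(X)}(\hat v,\hat\sigma,\hat b).
\]
Let $q=(\hat\sigma+\hat v,\hat\sigma-\hat v,\hat b)$ and $\hat\lambda=(\hat v+\al\hat\sigma,\hat v-\al\hat\sigma,\hat v)$. Then \eqref{eq:axi} becomes the diagonal system
\begin{equation}\label{eq:ext}
(1-\tilde r\vartheta\hat\lambda_i)\pa_\vartheta q_i+\hat\lambda_i\pa_Xq_i=(\tilde r-1)\hat\lambda_iq_i+\mathcal N_i,\qquad i=1,2,3,
\end{equation}
where $\tilde r=\tilde r(X)$ and $\mathcal N=(\hat b^2-\al\hat\sigma\hat v,\,-\hat b^2-\al\hat\sigma\hat v,\,-\hat v\hat b)$. The interior solution supplies smooth data on $\vartheta=1$:
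\begin{equation}\label{eq:data}
(\hat v,\hat\sigma,\hat b)=\frac1{2\tilde r}\,(V,\Sigma,2\varepsilon\mm)\Big|_{\xi=2,\ s=X}.
\end{equation}

\begin{lemma}\label{lem:ext}
If the $\eta_k$ are small enough and the $N_k$ large enough, then \eqref{eq:ext}--\eqref{eq:data} has a smooth solution for $X\le s_1$ and $0\le\vartheta\le1$. For $X\in I_j$ it satisfies $G_{k(j)}^{-1}\le\hat\sigma\le G_{k(j)}$, where $G_k$ depends only on $\gamma$ and $J_k$.
\end{lemma}

\begin{proof}
When $\tilde r$ is replaced by a constant $r=1+a$, the profile $\bar U_a$ gives a solution $\bar q_a(\vartheta)$ of \eqref{eq:ext} that is independent of $X$:
\[
(\hat v,\hat\sigma,\hat b)=\frac{\xi^a}{2^rr}(\bar V,\bar\Sigma,0),\qquad\vartheta=(2/\xi)^r.
\]
By (v), it is smooth on $[0,1]$ and has $\hat\sigma>0$. The factors $1-r\vartheta\hat\lambda_i$ equal $-\bar\lambda_\pm/\xi$ and $1-\bar V/\xi$. They are positive by (ii), and equal $1$ at $\vartheta=0$. So there is a neighborhood of these solutions, uniform in $a\in J_k$, in which \eqref{eq:ext} can be solved for $\pa_\vartheta q$, and in which the characteristic slopes satisfy $|dX/d\vartheta|<H_k$ for some constant $H_k$.

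Let $X_0\in I_j$ with $j\ge1$, and let $k=k(j)$. We solve for decreasing $\vartheta$ in the trapezoid $|X-X_0|\le1+H_k\vartheta$. For large $N_k$, its base meets only $I_{j-1}$, $I_j$ and $I_{j+1}$. By \eqref{eq:close} and \eqref{eq:rtilde}, on the base both $\|\tilde r-r_j\|_{C^1}$ and $\|q(\cdot,1)-\bar q_{a_j}(1)\|_{C^1}$ are below any prescribed $\delta=\delta(k)$. This imposes only finitely many conditions on each $\eta_k$ and $N_k$.

Let $Y(\vartheta)$ be the supremum of $|q-\bar q_{a_j}|+|\pa_Xq|$ over the slice of the trapezoid at height $\vartheta$. Integrate \eqref{eq:ext} and its $X$-derivative along characteristics. As long as $Y$ is small, this gives
\[
Y(\vartheta)\le C\delta+C\int_\vartheta^1Y,
\]
with $C$ depending only on $\gamma$ and $J_k$. For small $\delta$, Gr\"onwall's inequality keeps $Y$ small down to $\vartheta=0$. The solution therefore exists and is smooth on the whole trapezoid. Solutions on different trapezoids agree on overlaps, by uniqueness in domains of determinacy.
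\end{proof}

\subsection{Proof of Theorem~\ref{thm:blowup}}
By uniqueness for the noncharacteristic problem \eqref{eq:ext}--\eqref{eq:data}, the interior and exterior solutions agree near $\vartheta=1$. Let $R_0=2e^{s_1}$. Together they form a smooth solution, with $\sigma>0$, on
\[
\{R\le R_0,\ 0\le\tau\le\tau(s_1)\}\setminus\{(0,0)\}.
\]
Every particle path in the exterior region meets $\vartheta=1$. Hence $\omega=\rho$ there too.

To localize, choose admissible data at $\tau=0$ that agree with this solution for $R_0/4\le R\le3R_0/4$. They launch a smooth solution for a short time. By finite speed of propagation, there is $0<T\le\tau(s_1)$ such that the two solutions agree near $R=R_0/2$ for $0\le\tau\le T$. Use the first for $R\le R_0/2$ and the second for $R\ge R_0/2$, and reverse time. The resulting solution has admissible data at $t=0$ and is smooth except at $(0,T)$.

It remains to compute the rates. Enlarge $G_k$, and decrease $\eta_k$, so that also $G_{k(j)}^{-1}\le\Sigma\le G_{k(j)}$ on $B_2\times I_j$. The constants $G_k$ do not depend on the $N_k$, so we may require $N_k\ge k\log G_k$. Then $\log G_{k(j)}=o(|s|)$ for $s\in I_j$, as $j\to\infty$. Since $a(s)\to\aeye$, we have
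\[
\Lambda(s)=e^{-(\aeye+o(1))s},\qquad\tau(s)=e^{(1+\aeye+o(1))s}\qquad\text{as }s\to-\infty.
\]
Thus $\sigma=\tau^{-\aeye/(1+\aeye)+o(1)}$ uniformly for $R\le2e^s$. In the exterior region $\sigma=R\hat\sigma/\tau(X)=R^{-\aeye+o(1)}$ as $R\to0$, uniformly in $\vartheta\in[0,1]$. As $\omega=(\al\sigma)^\ell$ near the singular point, \eqref{eq:rate} and \eqref{eq:final} follow.\qed

\section{Upper bounds and the proof of Theorem~\ref{thm:upper}}

We return to the time $t$ and fix a solution as in Theorem~\ref{thm:upper}. Constants may depend on this solution. Transport of $\omega/\rho$ gives $|\omega|\le C\rho$. There is $R_1\ge1$ such that the solution is constant for $R\ge R_1$ and $t<T$. Let $R_2=R_1+\al\sigma_\infty T$, and put
\[
w=\sigma+u,\qquad z=\sigma-u,\qquad D_\pm=\pa_t+(u\pm\al\sigma)\pa_R .
\]
Then
\begin{equation}\label{eq:riem}
D_+w=\frac{b^2-\al\sigma u}R,\qquad D_-z=-\frac{b^2+\al\sigma u}R,\qquad D_\pm M=\pm\al\sigma\rho R .
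\end{equation}
For every real $m$ it follows that
\begin{equation}\label{eq:mono}
D_-(R^mz)=-R^{m-1}(F_m+b^2),\qquad F_m=m(u^2+\al\sigma^2)+\big(\al-m(1+\al)\big)u\sigma .
\end{equation}
Two values of $m$ are special:
\[
F_{a_+}=a_+(u+\sqrt\al\,\sigma)^2,\qquad F_{m_0}=m_0(u^2+\al\sigma^2)\quad\text{for }m_0=\tfrac\al{1+\al}>a_+ .
\]
Time reversal exchanges $w$ with $z$ and $D_+$ with $-D_-$. In particular, $D_-(R^{m_0}z)\le0\le D_+(R^{m_0}w)$.

\subsection{Spatial bounds}
\begin{lemma}\label{lem:morrey}
For $0<R\le R_2$ and $t<T$, we have $z\le KR^{-a_+}$ and $M\le CR^{2-\ell a_+}$.
\end{lemma}

\begin{proof}
Followed backward in time, a $D_-$ characteristic cannot reach the axis, where its speed is negative. It reaches $t=0$ within a fixed disc. As $R^{a_+}z$ is nonincreasing along it, the first bound follows.

The function $g=M/R^{2-\ell a_+}$ vanishes at $R=0$ and is constant in time at $R=R_2$. Suppose that it first reaches a large value $K_1$ at $(R,t)$. Then $0<R<R_2$, $\pa_Rg=0$ and $\pa_tg\ge0$. The condition $\pa_Rg=0$ means that $\rho=(2-\ell a_+)K_1R^{-\ell a_+}$. For large $K_1$ this gives $\sigma>KR^{-a_+}\ge z$, that is, $u>0$. Then $\pa_tM=-\rho uR<0$, a contradiction.
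\end{proof}

Since $|\omega|\le C\rho$, this proves \eqref{eq:upper:x}.

\subsection{From space to time}
For $t_2<T$, let $R_-(t)$, $0\le t\le t_2$, be the $D_-$ characteristic with $R_-(t_2)=0$. It stays in $R\le R_2$.

\begin{lemma}\label{lem:time}
Let $0<m\le m_0$ and $t_1<t_2$. Suppose that $z(R,t_1)\le KR^{-m}$ for $0<R\le R_-(t_1)$. Then
\[
\max_{[t_1,t_2]}R_-\le C(t_2-t_1)^{\frac1{1+m}},\qquad\int_{t_1}^{t_2}\sigma(0,t)^2dt\le C(t_2-t_1)^{1-\frac{2m}{1+m}},
\]
where $C$ depends only on $K$, $m$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $\bar R=\max_{[t_1,t_2]}R_-$ and $E=\int_{t_1}^{t_2}(u^2+\al\sigma^2)(R_-(t),t)\,dt$. Integrating \eqref{eq:mono} with the exponent $m_0$ gives
\[
m_0E\le\bar R^{1-m_0}\,(R^{m_0}z)(R_-(t_1),t_1)\le K\bar R^{1-m}.
\]
Since $R_-'=u-\al\sigma$, the Cauchy--Schwarz inequality gives $\bar R^2\le C(t_2-t_1)E$. These two inequalities prove the first claim.

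Let $\Phi(t)=\int_0^{R_-(t)}u\,dR$. The first equation of \eqref{eq:axi} yields
\[
\Phi'(t)\ge\tfrac\al2\sigma(0,t)^2+\big(\tfrac12u^2-\al\sigma u-\tfrac\al2\sigma^2\big)(R_-(t),t).
\]
We have $\Phi(t_2)=0$. Also $-\Phi(t_1)\le C\bar R^{1-m}$, because $-u\le z$. Therefore
\[
\int_{t_1}^{t_2}\sigma(0,t)^2dt\le C(\bar R^{1-m}+E)\le C\bar R^{1-m},
\]
and the second claim follows from the first.
\end{proof}

We have $|\omega|^{\gamma-1}\le C\sigma^2$. So the hypothesis of Lemma~\ref{lem:time} gives \eqref{eq:upper:t} with the exponent $m/(\al(1+m))$. By Lemma~\ref{lem:morrey} we may take $m=a_+$, which settles the case $\gamma\le2$.

\subsection{A maximum principle in acoustic diamonds}
For $t_0<t_2<T$, let $R_+(t)$ be the $D_+$ characteristic with $R_+(t_0)=0$, and let
\[
\cD=\{(R,t):t_0\le t\le t_2,\ 0\le R\le\min(R_+(t),R_-(t))\}.
\]
By \eqref{eq:riem}, each point of $\cD$ off the axis is joined to the axis by a backward $D_+$ arc and by a forward $D_-$ arc. Both arcs lie in $\cD$, and $M$ decreases strictly along them as we move toward the axis. The monotonicity of $R^{m_0}w$ and $R^{m_0}z$ gives $w,z\ge0$. Thus
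\begin{equation}\label{eq:nu1}
|\nu|\le1\quad\text{in }\cD,\qquad\text{where }\nu=u/\sigma .
\end{equation}
Lemma~\ref{lem:time} with $m=a_+$ shows that $R\le C(T-t_0)^{1/(1+a_+)}$ in $\cD$. So $R$ is as small as we wish in $\cD$ when $t_0$ is close to $T$, uniformly in $t_2$.

\begin{proposition}\label{prop:harnack}
Let $2<\gamma<2+\sqrt2$, and put $P=R\pa_R(w/R)$ and $Q=R\pa_R(z/R)$. If $t_0$ is close enough to $T$, then for every $t_2\in(t_0,T)$,
\begin{equation}\label{eq:harnack}
P<\sigma,\qquad Q<\sigma,\qquad|\nu|<\tfrac1{\sqrt2}+R\qquad\text{in }\cD\cap\{R>0\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega=b/R$. From \eqref{eq:axi} and \eqref{eq:riem} one computes
\begin{align}
D_+\nu={}&\frac{\al\sigma}R(2\nu^2-1)-\al(1+\nu)Q+\frac{b^2}{R\sigma},\label{eq:Dnu}\\
D_+\sigma={}&\al\sigma Q+\frac{\al\sigma^2}R(1-2\nu),\label{eq:Dsigma}\\
D_+P={}&-P\Big[\frac{1+\al}2P-\frac{1-\al}2Q+\frac\sigma R\Big(\frac12+2\al+\Big(\frac32+\al\Big)\nu\Big)\Big]\notag\\
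&+\frac\sigma{2R}\big(1-(\gamma-2)\nu\big)Q+R\pa_R\Omega^2.\label{eq:DP}
\end{align}
To obtain \eqref{eq:DP}, set $f=w/R$ and $g=z/R$, and apply $R\pa_R$ to
\[
\pa_tf+\big(\tfrac{1+\al}2f-\tfrac{1-\al}2g\big)(R\pa_Rf+f)=-\tfrac\al4(f^2-g^2)+\Omega^2 .
\]
We also note that $R\pa_R\Omega^2=2\Omega(\omega-2\Omega)\le\omega^2/4$.

As $R\to0$ in the compact set $\cD$, we have $\nu\to0$ and $P,Q\to-\infty$. So the set where \eqref{eq:harnack} fails is compact. Suppose that it is nonempty, and choose a point of it that minimizes $M$. Then \eqref{eq:harnack} holds on the two arcs that join this point to the axis. At the point itself it holds with $\le$ in place of $<$, with at least one equality. We may assume that $\frac1{\sqrt2}+R\le\frac34$ in $\cD$.

We first bound $\sigma$ at this point. Since $\sigma\le4z$, Lemma~\ref{lem:morrey} gives $\sigma\le CR^{-a_+}$. Along the backward $D_+$ arc $R'(t')$, the speed is at most $Cw$, and $(R')^{m_0}w$ is nondecreasing. Hence $\frac d{dt'}(R')^{1+m_0}\le CR^{m_0}w(R,t)$. Integration gives $R\le C\sigma$. Now $\frac12<\ell<2$ and $2(\ell-1)a_+<1$, so
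\[
\frac{R\,\omega^2}{\sigma^2}\le CR\,\sigma^{2\ell-2}\le C\max\big(R^{1-2(\ell-1)a_+},R^{2\ell-1}\big)\le1
\]
if $t_0$ is close to $T$.

\smallskip\noindent\emph{Case 1: $\nu=-\frac1{\sqrt2}-R$.}
Then $D_+(\nu+R)\le0$, by the choice of the point. But $2\nu^2-1\ge2\sqrt2R$ and $Q\le\sigma$. So \eqref{eq:Dnu} gives
\[
D_+(\nu+R)\ge\sigma\big(2\sqrt2\,\al-\al(1+\nu)+\al+\nu\big)\ge(2\sqrt2\,\al-1)\sigma>0 .
\]

\smallskip\noindent\emph{Case 2: $P=\sigma$.}
Then $D_+(P-\sigma)\ge0$. In the difference of \eqref{eq:DP} and \eqref{eq:Dsigma}, the coefficient of $Q$ is
\begin{equation}\label{eq:sign}
\frac\sigma{2R}\big(1-(\gamma-2)\nu-(3\al-1)R\big).
\end{equation}
It is positive for small $R$, because $|\nu|\le\frac1{\sqrt2}+R$ and $0<\gamma-2<\sqrt2$. We may therefore replace $Q$ by its upper bound $\sigma$. Since $3\al+\nu\ge\frac12$, we find
\[
D_+(P-\sigma)\le-2\al\sigma^2-\frac{\sigma^2}R(3\al+\nu)+\frac{\omega^2}4<0 .
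\]

Both cases are contradictory. The remaining cases, $\nu=\frac1{\sqrt2}+R$ and $Q=\sigma$, follow by time reversal, using the forward $D_-$ arc.
\end{proof}

The sign of \eqref{eq:sign} is where the threshold $2+\sqrt2$ arises.

\subsection{Proof of \eqref{eq:upper:t} for $\gamma>2$}
Fix $t_0$ close to $T$. Let $m=a_*$ if $\gamma<2+\sqrt2$, and $m=\al/(2(1+\al))$ otherwise. In both cases $m<m_0$ and $m/(\al(1+m))=\bar\mu$. We claim that
\begin{equation}\label{eq:sharpmono}
D_-(R^me^Rz)=-R^{m-1}e^R(F_{m+R}+b^2)\le0\qquad\text{in }\cD\cap\{R>0\}.
\end{equation}
The identity follows from \eqref{eq:mono}. We may assume that $m+R\le m_0$ in $\cD$, so that $F_{m+R}\ge0$ where $u\ge0$. Where $u=-h\sigma<0$, the inequality $F_{m+R}\ge0$ is equivalent to
\[
m+R\ge\phi(h):=\frac{\al h}{(\al+h)(1+h)} .
\]
The function $\phi$ increases on $[0,\sqrt\al]$ and satisfies $\phi'\le1$. Moreover, $\phi(1/\sqrt2)=a_*$ and $\phi(1)=\al/(2(1+\al))$. So the claim follows from Proposition~\ref{prop:harnack} if $\gamma<2+\sqrt2$, and from \eqref{eq:nu1} otherwise.

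Next, $z$ is bounded, independently of $t_2$, on the set
\[
\mathcal O=\{t\le t_0\}\cup\{t\ge t_0,\ R\ge R_+(t)\}.
\]
This is clear for $t\le t_0'=(t_0+T)/2$. At later times, $M\ge M(R_+(t_0'),t_0')>0$ on $\mathcal O$. Lemma~\ref{lem:morrey} then bounds $R$ from below, and hence $z$ from above.

A point with $0<R\le R_-(t)$ lies in $\mathcal O$ or in $\cD$. In the second case its backward $D_-$ characteristic stays in $\cD$ until it meets $\mathcal O$. By \eqref{eq:sharpmono}, in both cases $z\le K'R^{-m}$, with $K'$ independent of $t_2$. Lemma~\ref{lem:time} now gives \eqref{eq:upper:t}. The last assertion of Theorem~\ref{thm:upper} follows by letting $t_2\nearrow T$.\qed

\appendix
\section{Construction of the profiles}\label{app}

We prove Proposition~\ref{prop:profile}. The notation of this appendix is local to it. Let $r=1+a$, $\beta=\ell a$ and $x=\log\xi$. Write $\bar V=\xi W$ and $\al\bar\Sigma=\xi S$, and put
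\[
\Delta=(1-W)^2-S^2,\qquad G(W)=a\big(W+\ell(1-W)\big)-W(1-W).
\]
Where $\Delta\ne0$, the equation $\cE_a(\bar U)=0$ is equivalent to
\begin{equation}\label{eq:ode}
W_x=\beta-2W-(1-W)\frac G\Delta,\qquad S_x=-S\Big(1+\al\frac G\Delta\Big).
\end{equation}
This system can also be written as
\begin{equation}\label{eq:ode2}
\Delta W_x=(2W-\beta)S^2-W(1-W)(r-W),\qquad\Delta S_x=-S\big(N(W)-S^2\big),
\end{equation}
where $N(W)=(1-W)(r-\gamma W)+\al W(r-W)$. In the time $\varsigma$ defined by $dx=\Delta\,d\varsigma$, it becomes
\begin{equation}\label{eq:desing}
\begin{aligned}
\dot W&=(\beta-2W)\Delta-(1-W)G,\\
\dot\Delta&=2\Delta\big[(1-W)(1+W-\beta)-\Delta-\al G\big]+2(1+\al)(1-W)^2G.
\end{aligned}
\end{equation}

\subsection{The sonic point}
The function $f(W)=W(1-W)/(W+\ell(1-W))$ increases on $[0,W_+]$, where $W_+=1/(1+\sqrt\al)$ is its critical point. On this interval, $G$ has the sign of $a-f$. We have $\aeye=f(W_{\mathsf{eye}})$ for $W_{\mathsf{eye}}=1/(1+\max(\sqrt\al,\sqrt2\,\al))$. For $0<a<\aeye$, define $W_s\in(0,W_{\mathsf{eye}})$ by $f(W_s)=a$, and let $S_s=1-W_s$. Then
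\begin{equation}\label{eq:id}
\frac\beta{W_s}+\frac a{S_s}=1,\qquad r-\gamma W_s=\frac{\ell S_s^2-2\al W_s^2}{W_s+\ell S_s}>0,\qquad g:=-G'(W_s)=1-2W_s+\beta-a>0 .
\end{equation}
The first identity gives $\beta<W_s$ and $a<S_s$. Hence $a+\beta<1$ and $(\ell+2)a<2$.

The Jacobian of \eqref{eq:desing} at the equilibrium $(W,\Delta)=(W_s,0)$ is
\[
\begin{pmatrix}S_sg&\beta-2W_s\\-2(1+\al)S_s^2g&2S_s(1+W_s-\beta)\end{pmatrix}.
\]
Its trace is $S_s(3-a-\beta)$ and its determinant is $2S_s^2g(r-\gamma W_s)$. Its off-diagonal entries are negative. So it has eigenvalues $0<\lambda_1<\lambda_2$. The slow eigenvector, that of $\lambda_1$, has components of the same sign, and the fast one has components of opposite signs. An orbit that tends to this node within $\{(W-W_s)\Delta>0\}$ is thus tangent to the slow direction.

Define $\kappa=\lambda_2/\lambda_1$. As $a\to\aeye$, we have $g\to0$ if $\gamma\le2$, and $r-\gamma W_s\to0$ if $\gamma\ge2$. The trace stays away from zero. Hence $\kappa\to\infty$.

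We will use one consequence of \eqref{eq:ode}. At a point where $W_x=0$, $S>0$ and $W<\min(1,r/\gamma)$,
\begin{equation}\label{eq:crit}
S_x=-S\,\frac{r-\gamma W}{1-W}<0,\qquad\Delta_x=-2SS_x>0,\qquad W_{xx}=\frac{(1-W)G\Delta_x}{\Delta^2}.
\end{equation}

\subsection{The interior branch}
In the variables $W$ and $Y=S^{-2}$, the system \eqref{eq:ode} is analytic near $(\beta/2,0)$. This point is a saddle with eigenvalues $\pm2$. On the branch $Y>0$ of its unstable manifold, $W$ and $Y/\xi^2>0$ are analytic functions of $\xi^2$, and they depend continuously on $a$. This gives a profile that is smooth near $y=0$. Substituting the series shows that $W=\beta/2+W_2\xi^2+\cdots$ with $W_2>0$, since $G(\beta/2)>0$.

Follow this orbit with increasing $x$, that is, with decreasing $\varsigma$. We claim that it stays in the region $\{\beta/2<W<W_s,\ \Delta<0,\ W_x>0\}$. Here $G>0$. By \eqref{eq:crit}, a first zero of $W_x$ would be a strict local minimum of $W$, which is impossible. The orbit cannot reach $W=W_s$ with $\Delta<0$, because $W_x=\beta-2W_s<0$ there. It cannot reach $\Delta=0$ with $W<W_s$, because $\dot\Delta>0$ there. This proves the claim.

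The inequality $W_x>0$ gives $|\Delta|<(1-W)G/(2W-\beta)$. So the orbit stays bounded as $\varsigma\to-\infty$, and $W$ increases to a limit $W_\infty\le W_s$. Its limit set lies in $\{W=W_\infty,\ \dot W=0\}$, which is a single point, and hence an equilibrium. By \eqref{eq:crit} this forces $W_\infty=W_s$. The orbit thus tends to the node along the slow direction. Since $\Delta$ decays exponentially in $\varsigma$, the variable $x$ has a finite limit, which we normalize to be $0$. On this branch $\bar V/\xi=W>0$ and $\bar V'=W+W_x\ge W$. This gives (iii).

\subsection{The exterior branch}
Let $W_1=\frac12\big(W_s+\min(W_+,r/\gamma)\big)$, so that $G<0$ on $(W_s,W_1]$. Define $S_1>0$ by
\[
S_1^2=\frac{W_1(1-W_1)(r-W_1)}{2W_1-\beta}.
\]
At $(W_1,S_1)$ we have $W_x=0$ and $\Delta=(1-W_1)|G|/(2W_1-\beta)>0$. By \eqref{eq:crit}, $W$ has a strict local maximum there.

Followed backward, the orbit through this point stays in $\{W_s<W<W_1,\ \Delta>0,\ W_x>0\}$. Indeed, every zero of $W_x$ there is a strict local maximum of $W$; we have $W_x<0$ on $W=W_s$; and $\dot\Delta<0$ on $\Delta=0$. By \eqref{eq:ode2}, $S$ stays away from zero. As before, the orbit tends to the node along the slow direction, at a finite value of $x$, which we normalize to be $0$.

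Followed forward, the orbit stays in the rectangle $[-1,W_1]\times[0,S_1]$, on which $\Delta$ is positive. To see this, note that for $W\le W_1$,
\[
N'(W)=-(r-\gamma W)-(1-W)-\al(2-r)<0 .
\]
Hence $N(W)-S^2\ge N(W_1)-S_1^2>0$ on the rectangle, by \eqref{eq:crit}, and $S$ decays exponentially in $x$. By \eqref{eq:ode2}, $W_x<0$ on the side $W=W_1$, $S<S_1$, and $W_x>0$ on the side $W=-1$.

On $S=0$ we have $W_x=-W(r-W)/(1-W)$, so the orbit converges to $(0,0)$. The linearization there is $-r\,\mathrm{Id}$, which has no resonances. By Poincar\'e's linearization theorem, $(W,S)$ is an analytic function of $e^{-rx}$ near $0$, depending continuously on $a$. The leading coefficient of $S$ is positive, since $(\log S)_x=-r+O(e^{-rx})$. This gives (v). The signs in (ii) follow from $W<1$, $S>0$ and the sign of $\Delta$ on the two branches.

\subsection{Regularity across the sonic point}
Near the node, use $h=W-W_s$ as the independent variable on both branches, and write $\Delta=hZ(h)$. Then $Z(h)\to Z_0>0$, the slope of the slow direction, as $h\to0^\pm$. The quotients $\dot W/h$ and $\dot\Delta/h$ are analytic in $(h,Z)$, and $\dot W/h=\lambda_1$ at $(0,Z_0)$. Thus
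\[
hZ'=\Psi(h,Z):=\dot\Delta/\dot W-Z,\qquad\Psi(0,Z_0)=0,\qquad\pa_Z\Psi(0,Z_0)=\frac{\lambda_1\lambda_2}{\lambda_1^2}-1=\kappa-1,
\]
with $\Psi$ analytic near $(0,Z_0)$.

Let $\kappa>m+2$. There is a polynomial $Z_m$ of degree at most $m$, with $Z_m(0)=Z_0$, that solves this equation up to $O(h^{m+1})$. Its coefficients are continuous in $a$, since they are found by dividing by $\kappa-1-i$ for $1\le i\le m$. The difference $D=Z-Z_m$ satisfies
\[
hD'=(\kappa-1+o(1))D+O(h^{m+1}).
\]
As $\kappa-1>m+1$, integration from $h=\pm h_0$ toward $0$ gives $D=O(|h|^{m+1})$. Differentiating the equation repeatedly gives $(h\pa_h)^iD=O(|h|^{m+1})$ for every $i$. Hence $Z$ is $C^{m,1}$ across $h=0$.

These bounds are locally uniform in $a$. Indeed, the values $Z(\pm h_0)$ depend continuously on $a$. Moreover, if $\delta$ is small and $h_0$ is small compared with $\delta$, then $|Z-Z_0|\le\delta$ is preserved as $|h|$ decreases from $h_0$.

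Finally, $dx/dh=Z/(\dot W/h)$ is positive and $C^{m,1}$. So $W$ and $S$ are $C^{m,1}$ functions of $x$, with locally uniform bounds, and the normalizations of $x$ are continuous in $a$. Away from the node the orbits depend continuously on $a$. The Arzel\`a--Ascoli theorem gives (i).

\subsection{The constants at the sonic point}
At $\xi=1$ we have $\Delta_x=\lambda_1$. Since $\bar\lambda_+=-\xi\Delta/(1-W+S)$, this gives $c_1=\lambda_1/(2S_s)>0$. The function $\bar z=\bar\Sigma-\bar V$ solves $\bar\lambda_-\bar z'=a\bar z-\al\bar\Sigma\bar V/\xi$. With \eqref{eq:id}, this gives $\bar z'(1)=W_s-\beta$. As $\bar\lambda_+=\frac{1+\al}2\bar w-\frac{1-\al}2\bar z-\xi$, we conclude that
\[
\bar d(1)+c_1=1-a+\frac\al2\bar w(1)+\frac{1-\al}2\bar z'(1)=\frac{3-a-\beta}2=\frac{\lambda_1+\lambda_2}{2S_s}.
\]
Thus $\bar d(1)=\lambda_2/(2S_s)=\kappa c_1$, which is (iv).\qed

\end{document}
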